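# Ultimate precision of simultaneous multiple angular displacement estimation with orbital angular momentum and photon losses

Claude

*Autonomous unpublished manuscript*

## Abstract

Orbital angular momentum (OAM) amplifies the response of light to a rotation, and the known loss bounds for angular displacement estimation vanish as the OAM quantum number $l$ grows. We optimize the actual error of $d$ unknown angular displacements over all single-pass probes and all measurements, with $\bar n$ photons per angle on average, OAM up to $l$, and transmissivity $\eta$. Without path-phase locking, the minimum total error is asymptotically $(1-\eta)d/(16\eta l^2\bar n)+(d/2)(1-\eta)^{\bar n}$ for integer $\bar n$, uniformly in $d$ and $l$. The second term is a floor that no OAM can remove. With locking, coherence between photon numbers lowers the floor to order $(\bar n(1-\eta)^{\bar n})^{4/3}$ per angle, while no probe goes below $(1-\eta)^{2\bar n}/4$. The factor $4/3$ in the exponent is optimal in the limit of small $\eta$. Classical light has the exact exponent $4\eta/3$, so the quantum advantage at large $l$ is exponential in $\bar n$.

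**PACS:** 03.67.-a, 42.50.Dv, 42.50.Tx, 06.20.-f

## I. Introduction

Quantum parameter estimation asks how well a physical quantity can be learned from a given amount of light. Its usual tool is the quantum Cramér-Rao bound (QCRB) [1,2]. The QCRB describes small deviations from a known value, and it need not be attainable when the total number of photons is fixed.

The best understood example is the optical phase. Photon losses restrict the quantum gain for one phase to a constant factor, both in the QCRB [3,4] and in the average error for a completely unknown phase [5]. For $d$ phases, Humphreys *et al.* optimized the lossless QCRB [6], Yue *et al.* included losses by a variational method [7], and Namkung *et al.* optimized lossy probes of definite photon number [8]. Albarelli and Demkowicz-Dobrzański obtained a bound for general lossy strategies, which behaves as $(1-\eta)d^2/(4\eta\bar N)$ for many phases and $\bar N$ photons [9]. Górecki and Demkowicz-Dobrzański showed that, even without losses, the attainable error scales differently with $d$ than the QCRB does [10].

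Angular displacements offer a further resource, because a photon of OAM $l$ accumulates a phase proportional to $l$ [11]. Values above $10^4$ have been produced [12], and staged measurements can remove the resulting periodic ambiguity [13,14]. Chang *et al.* [15] studied the simultaneous estimation of $d$ angular displacements with NOON-like probes. For $d\gg1$ they derived the lossy bound

$$
|\delta\theta|^2\ge\frac{d-1}{16l^2\bar n_m}\left(\frac{1-\eta}{\eta}+\frac{1}{1+\bar n_mg_m^{(2)}}\right),\tag{1}
$$

where $\bar n_m$ and $g^{(2)}_m$ are the mean photon number and the intramode correlation of one mode. They concluded that larger $g_m^{(2)}$ improves the precision and that larger $l$ improves the robustness. However, Eq. (1) concerns one family of probes and is not shown to be attained. It also tends to zero as $l\to\infty$, as do the bounds obtained by rescaling Refs. [5,7,9]. The entropic bound of Ref. [16] likewise vanishes as the number of modes grows. To our knowledge, the precision attainable with high OAM under losses has not been determined.

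In this paper we bound the error of every probe and measurement, allowing arbitrary superpositions of OAM values. Without path-phase locking, we obtain the optimum with sharp constants, uniformly in $d$ and $l$. With locking, we obtain the sharp constant over an exponentially larger range of $l$ and confine the exponent of the floor to an explicit interval. The coefficient of $1/(l^2\bar n)$ is the one expected from Refs. [5,9]. What is new is its uniform attainability, the floor, and the effect of photon-number coherence on that floor.

Section II sets up the problem and treats the ideal scenario. Section III derives the limits with photon losses, and Sec. IV concludes. The probes and their errors are worked out in the Appendices.

## II. The precision limit for the multiple angular displacement estimation in the ideal scenario

Consider $d$ beams, each passing once through a Dove prism. The evolution operator is

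$$
\hat U_\theta=\exp\Big(2i\sum_{m=1}^d\theta_m\hat J_m\Big),\qquad \hat J_m=\sum_\mu\ell_\mu\hat n_{m\mu},\qquad|\ell_\mu|\le l,\tag{2}
$$

where $\mu$ labels the modes of a beam and the $\ell_\mu$ are integers. Several modes, such as time bins, may share one OAM value. The scheme of Ref. [15] has one mode per beam, with $\ell_\mu=l$.

Let $\hat N_m$ be the photon number of beam $m$. The probe is any state with $\sum_m\langle\hat N_m\rangle\le\bar N=d\bar n$. It may be entangled with a lossless ancilla, such as a reference beam, whose photons are not counted. Any joint measurement is allowed. We take the angles independent and uniform on $[0,\pi)$, and define the error of the estimates $\tilde\theta_m$ by

$$
\mathcal E=\sum_{m=1}^d\big\langle\sin^2(\tilde\theta_m-\theta_m)\big\rangle .\tag{3}
$$

Lower bounds on $\mathcal E$ also hold for the mean squared error.

We call the setup *locked* if the optical path phase of each beam is known, as in Ref. [15]. It is *unlocked* if each beam also acquires a factor $e^{i\phi_m\hat N_m}$ with independent, unknown, uniformly random $\phi_m$. The infima of $\mathcal E$ in the two cases are denoted by $\mathcal E_{\rm L}\le\mathcal E_{\rm U}$.

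We first reduce the problem to photon statistics, following the covariant analysis of Refs. [2,5] and the branch decomposition of Nair and Yen [17]. Fix $m$, put $\varphi=2\theta_m$, and condition on the other angles. Suppose that the output is a mixture of unnormalized vectors

$$
|\psi_K(\varphi)\rangle=\sum_Je^{iJ\varphi}|\psi_{K,J}\rangle,\qquad\hat J_m|\psi_{K,J}\rangle=J|\psi_{K,J}\rangle,\tag{4}
$$

whose components have norms independent of the other angles. In the ideal locked case, purifying the probe gives a single such vector.

For a measurement $M$ of $\varphi$, the operator $\hat E=\int e^{i\tilde\varphi}M(d\tilde\varphi)$ has norm at most one. Averaging over $\varphi$ gives

$$
\langle\cos(\tilde\varphi-\varphi)\rangle={\rm Re}\sum_{K,J}\langle\psi_{K,J}|\hat E|\psi_{K,J+1}\rangle\le\sum_{K,J}\|\psi_{K,J}\|\,\|\psi_{K,J+1}\|.
$$

Now include $m$ in the label $K$, so that $P(K,J)=\|\psi_{K,J}\|^2/d$ is a probability distribution. Since $4\sin^2(\tilde\theta_m-\theta_m)=2-2\cos(\tilde\varphi-\varphi)$, we find

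$$
\mathcal E\ge\frac d4\mathcal H(P),\qquad\mathcal H(P)=\sum_{K,J}\Big[\sqrt{P(K,J+1)}-\sqrt{P(K,J)}\Big]^2 .\tag{5}
$$

On nonnegative arrays, $\mathcal H$ is convex, homogeneous of degree one, and invariant under shifts of $J$. For a single pure branch it is attained by the canonical phase measurement, whose vectors are $\sum_Je^{iJ\tilde\varphi}|\psi_J\rangle/\|\psi_J\|$.

We need two lower bounds on $\mathcal H$. Write $s=\sqrt P$, $s_\pm(K,J)=s(K,J\pm1)$ and $B=\langle s,s_+\rangle$, so that $\mathcal H=2(1-B)$.

First, let $q=\sum_KP(K,0)$. Each sequence $P(K,\cdot)$ must rise to $P(K,0)$ and fall back to zero. Hence

$$
2q\le\sum_{K,J}|s_+^2-s^2|\le\|s_+-s\|\,\|s_++s\|=2\sqrt{1-B^2}.\tag{6}
$$

Second, let $v=\sum P(K,J)(J-J_K)^2$ for arbitrary real numbers $J_K$. Shifting the summation index gives $\sum(J-J_K)\,s\,(s_+-s_-)=-B$. Also $\|s_++s_-\|\ge\langle s,s_++s_-\rangle=2B$. The Cauchy-Schwarz inequality and the parallelogram law then give

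$$
B^2\le v\|s_+-s_-\|^2\le4v(1-B^2),\tag{7}
$$

which is the usual number-phase uncertainty relation [2,18]. Combining Eqs. (6) and (7),

$$
\mathcal H\ge1-B^2\ge\max\Big\{q^2,\frac1{1+4v}\Big\}.\tag{8}
$$

In the ideal scenario, $q$ is at least the vacuum probability of a beam, so $q\ge1-\bar n$. For $0<\bar n<1$, superpose the vacuum ($J=0$) with single photons of OAM $J\ne0$, using amplitudes $\sqrt q\,\rho^{|J|}$ with $q=1-\bar n=(1-\rho^2)/(1+\rho^2)$. Then $B=2\rho/(1+\rho^2)$, which saturates Eq. (6). Truncating this state to $|J|\le l$ shows that

$$
\lim_{l\to\infty}\mathcal E_{\rm L}=\frac d2\Big[1-\sqrt{1-(1-\bar n)^2}\Big].\tag{9}
$$

For $\bar n\ge1$, one photon per beam in a sine state [19] gives $\mathcal E=d\sin^2[\pi/(4l+4)]$. Without losses, therefore, one photon per angle suffices for OAM to provide unlimited precision.

## III. The precision limit for the multiple angular displacement estimation with photon losses

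Let every mode of the $d$ beams have transmissivity $\eta\in(0,1)$, and write $\epsilon=1-\eta$. All asymptotic statements are at fixed $\eta$.

Losses commute with the rotation, so we place them before the prisms. For beam $m$, we absorb the environments of the other beams into the ancilla and let $K$ record the photons lost from each mode. The corresponding Kraus operator sends distinct Fock states to orthogonal vectors, so Eq. (4) holds with the following distribution $P$. Choose a beam at random, draw its photons from the number statistics of the probe, and lose each independently with probability $\epsilon$. Then $K$ lists the beam and the lost photons, and $J$ is the total OAM of the survivors.

Choose $J_K$ to be $\eta/\epsilon$ times the total lost OAM, which parallels the variational choice in Refs. [3,7]. Given the incident photons, one of OAM $\ell$ contributes to $J-J_K$ an independent term of mean zero and variance $\ell^2\eta/\epsilon$. Thus

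$$
4v\le Q\equiv\frac{4\eta l^2\bar n}{1-\eta}.\tag{10}
$$

All $N$ photons of a beam are lost with probability $\epsilon^N$, and then $J=0$. The linear interpolation of $\epsilon^N$ between integers is convex and decreasing, so Jensen's inequality gives

$$
q\ge\langle\epsilon^N\rangle\ge q_0\equiv\epsilon^{\lfloor\bar n\rfloor}\big[1-\eta(\bar n-\lfloor\bar n\rfloor)\big]\ge\epsilon^{\bar n}.\tag{11}
$$

Substituting into Eqs. (5) and (8), we obtain, for all $d$, $l$ and $\bar n$,

$$
\boxed{\ \mathcal E_{\rm L}\ge\frac d4\max\Big\{\frac1{1+Q},\ q_0^2\Big\}\ }\tag{12}
$$

The second entry does not depend on $l$. With any loss, unlimited OAM no longer gives unlimited precision.

In the unlocked case the probe is effectively a mixture of states with definite $N_m$, so $K$ may also include $N_m$. The branches in which every photon is lost have total weight $q'=\langle\epsilon^N\rangle$. They are concentrated at $J=0$ and contribute exactly $2q'$ to $\mathcal H$. The other branches have weight $1-q'$ and, after normalization, satisfy Eq. (10) with $Q/(1-q')$ in place of $Q$. By Eq. (8) they contribute at least $(1-q')^2/(1+Q)$. The sum increases with $q'$, so

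$$
\mathcal E_{\rm U}\ge\frac d4\Big[2q_0+\frac{(1-q_0)^2}{1+Q}\Big].\tag{13}
$$

Appendix A constructs a probe, with no ancilla or reference beam, that attains both terms at once. This gives our main result: as $\bar n\to\infty$, uniformly in $d\ge1$ and $l\ge1$,

$$
\boxed{\ \mathcal E_{\rm U}=[1+o(1)]\left[\frac{(1-\eta)\,d}{16\eta\,l^2\bar n}+\frac d2\,q_0\right]}\tag{14}
$$

where $q_0=(1-\eta)^{\bar n}$ for integer $\bar n$. The same Appendix and Eq. (13) show that, for every $\bar n$,

$$
\lim_{l\to\infty}\mathcal E_{\rm U}=\frac d2q_0 .\tag{15}
$$

For large $d$, the first term of Eq. (14) is the value that Eq. (1) approaches as $g_m^{(2)}\to\infty$. It is reached here by probes of essentially definite photon number, so strong bunching is unnecessary.

The two terms of Eq. (14) are comparable at $l_{\rm U}=\bar n^{-1/2}\epsilon^{-\bar n/2}$, and OAM beyond this scale is wasted. For $\eta=0.7$ and $l=10010$ [12], they cross between 20 and 21 photons per angle. The bounds also matter at low intensity. For the values $\eta=0.7$, $d=15$, $\bar N=5$ used in Ref. [15], we have $q_0=23/30$. Equation (6) then gives $\mathcal E>0.17d$ for every probe and every $l$, compared with $0.5d$ for a blind guess.

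One might expect the floor $q_0$ to hold in the locked case too, since a beam that loses all its photons seems to carry no information. It does not. Add to the probe a weak component with about $\bar n/\epsilon$ photons. This component typically loses about $\bar n$ photons, so the environment cannot distinguish it from the main component losing everything. The vacuum output is then coherent with an informative state, and its cost becomes quadratic in its probability.

Appendix B turns this into a proof. For every $\delta>0$ there is $C=C(\eta,\delta)$ such that, for $\bar n\ge C$ and all $d$ and $l$,

$$
\boxed{\ \mathcal E_{\rm L}\le(1+\delta)\frac{(1-\eta)\,d}{16\eta\,l^2\bar n}+Cd\,\big[\bar n(1-\eta)^{\bar n}\big]^{4/3}\ }\tag{16}
$$

For $\eta>1/2$ only a phase reference is needed. For $\eta\le1/2$ the construction uses a finite lossless register. Together with Eq. (12), this proves that, as $\bar n\to\infty$,

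$$
\mathcal E_{\rm L}=[1+o(1)]\frac{(1-\eta)d}{16\eta l^2\bar n}\quad\text{whenever}\quad\frac l{l_{\rm L}}\to0,\qquad l_{\rm L}=\bar n^{-7/6}\epsilon^{-2\bar n/3}.\tag{17}
$$

Locking thus extends the useful range of OAM by the exponentially large factor $l_{\rm L}/l_{\rm U}$.

Next we test the factor $4/3$ with a stronger lower bound. Let $f_K$ be the conditional distribution of $J$ given $K$, and put $\mathcal H_K=\mathcal H(f_K)$. Applying Eq. (8) at any point $J$ gives $\max f_K\le\mathcal H_K^{1/2}$, and therefore

$$
\sum_J[f_K(J+1)-f_K(J)]^2\le4(\max f_K)\,\mathcal H_K\le4\mathcal H_K^{3/2}.
$$

Define $F(t)=\sum_K|\sum_JP(K,J)e^{itJ}|$, and denote the average over $t\in[0,2\pi)$ by an overline. Parseval's identity, the triangle inequality and the concavity of $x^{3/4}$ yield

$$
\Big(\overline{|1-e^{it}|^2F^2}\Big)^{1/2}\le2\sum_KP(K)\mathcal H_K^{3/4}\le2\mathcal H^{3/4}.\tag{18}
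$$

A root mean square is at least the geometric mean, and $\overline{\ln|1-e^{it}|}=0$. Hence

$$
\mathcal H\ge2^{-4/3}\exp\Big(\tfrac43\,\overline{\ln F}\Big).\tag{19}
$$

For a coherent probe with amplitudes $\alpha_{m\mu}$, the lost and surviving photons of a beam are independent, so

$$
F(t)=\frac1d\sum_m\exp\Big[-\eta\sum_\mu|\alpha_{m\mu}|^2(1-\cos t\ell_\mu)\Big].
$$

Jensen's inequality gives $\overline{\ln F}\ge-\eta\bar n$. By convexity, the resulting bound extends to all mixtures of coherent states:

$$
\mathcal E_{\rm classical}\ge\frac d4\,2^{-4/3}e^{-4\eta\bar n/3}.\tag{20}
$$

Appendix B attains Eq. (20) up to a factor $O(\sqrt{\bar n})$. Without locking, classical light has $q'\ge e^{-\eta\bar n}$, and the analogue of Eq. (15) is $(d/2)e^{-\eta\bar n}$.

For an arbitrary probe and $\eta<1/2$, put

$$
z(t)=\eta\cos t+\sqrt{\epsilon^2-\eta^2\sin^2t}>0,\qquad\omega(t)=\frac{z(t)-\eta e^{it}}{\epsilon}.
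$$

Since $|\omega|=1$, the product of $\omega(t\ell_i)$ over the lost photons is a phase that depends only on $K$. Averaging first over the losses, we get

$$
F(t)\ge\Big|\Big\langle e^{itJ}\prod_{\rm lost}\omega(t\ell_i)\Big\rangle\Big|=\Big\langle\prod_{\rm all}z(t\ell_i)\Big\rangle\ge\exp\Big\langle\sum_{\rm all}\ln z(t\ell_i)\Big\rangle .
$$

Now $z(0)=1$ and $z(t)z(t+\pi)=1-2\eta$. Thus $\overline{\ln z(t\ell)}$ equals $\frac12\ln(1-2\eta)$ for $\ell\neq0$ and vanishes for $\ell=0$. Equation (19) gives

$$
\mathcal E_{\rm L}\ge\frac d4\,2^{-4/3}(1-2\eta)^{2\bar n/3}\qquad(\eta<1/2).\tag{21}
$$

Table I collects the resulting decay rates.

**Table I.** Limit points of $-\bar n^{-1}\ln(\mathcal E/d)$ for the optimal error, taking $l\to\infty$ and then $\bar n\to\infty$. Here $\Lambda=-\ln(1-\eta)$.

| Probe | Unlocked | Locked |
|---|---|---|
| Classical | $\eta$ | $\frac43\eta$ |
| Arbitrary | $\Lambda$ | in $[\frac43\Lambda,\,2\Lambda]$, and at most $-\frac23\ln(1-2\eta)$ if $\eta<\frac12$ |

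For small $\eta$ the last upper bound equals $\frac43\Lambda[1+O(\eta)]$. No larger constant can therefore replace $4/3$ for all $\eta$. Since $\Lambda>\eta$, nonclassical light has an exponential advantage in both columns, whereas the QCRB shows only a constant factor. The balance between resolution and rare large errors behind these rates has a classical counterpart in parameter transmission over the Gaussian channel [20].

Finally, we return to the setting of Ref. [15]. If all OAM values are nonnegative, then $P(K,-1)=0$, so $\mathcal H\ge q\ge q_0$ even with locking. The gain in Eq. (16) therefore requires both signs of OAM.

Prior knowledge does not remove the floor either. Suppose that the angles are independent and uniform on windows of width $\Delta\le\pi$. Multiply Eq. (4) by the square root of the prior density relative to $d\varphi/2\pi$. This function has Fourier coefficients $g_J$ with $|g_0|^2=\Delta/\pi$. The derivation of Eq. (5) then goes through with $P(K,\cdot)$ replaced by its convolution with $|g_J|^2$, and Eq. (8) gives

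$$
\mathcal E\ge\frac d4\Big(\frac{\Delta q}{\pi}\Big)^2\ge\frac{d\Delta^2}{4\pi^2}(1-\eta)^{2\bar n}.\tag{22}
$$

In a balanced NOON-like probe, each beam is empty with probability at least $d/(d+1)$, so $q\ge d/(d+1)$. The error before any measurement is at most $d\Delta^2/12$. One such probe can therefore reduce it only by a bounded factor, whatever the values of $l$, $\bar N$ and $g_m^{(2)}$.

## IV. Conclusions

We have determined how far OAM can improve the simultaneous estimation of angular displacements under photon losses. Without path-phase locking, Eq. (14) gives the optimum over all probes and measurements, with sharp constants, uniformly in $d$ and $l$. It consists of a $1/l^2$ term and a floor set by the loss of a whole beam. With locking, photon-number coherence lowers the floor exponentially but cannot remove it.

The exact locked exponent for nonclassical light at a general $\eta$ remains open between the bounds of Table I. Our results concern single-pass probing and do not cover protocols that send further photons after a detected loss. The measurements below are specified mathematically, and we have not designed an optical implementation.

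## Appendix A: The optimal probe without phase locking

We treat each beam separately and call $\langle|e^{i(\tilde\varphi-\varphi)}-1|^2\rangle$ its cost. The error $\mathcal E$ is $d/4$ times the cost. Fix $\delta\in(0,1/4)$. The positive constants $C,c$ depend only on $\eta$ and $\delta$, and $C_\eta$ depends only on $\eta$. Terms $o(1)$ vanish as the photon number grows, uniformly in $l$. As in Refs. [13,14], we combine a coarse and a fine estimate. Here they come from the same photons when $l$ is large.

*Coarse estimate.* For an integer $w\ge1$, define the normalized single-photon amplitudes

$$
\chi_u\propto\cos^3\frac{\pi u}{2w+2}\quad(|u|\le w),\qquad\chi_u=0\quad(|u|>w).
$$

This profile has a Lipschitz second derivative, so its differences satisfy $\|\nabla^k\chi\|\le Cw^{-k}$ for $k=1,2,3$.

The canonical measurement of one photon gives $\varphi+\zeta_1$, with $\langle|e^{i\zeta_1}-1|^6\rangle=\|\nabla^3\chi\|^2\le Cw^{-6}$. The mean $\rho_w=\langle e^{i\zeta_1}\rangle=\sum_u\chi_u\chi_{u+1}$ is positive and tends to one, so it is bounded below.

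From $j\ge1$ photons, let $\varphi_c=\varphi+\zeta$, with $|\zeta|\le\pi$, be the argument of the sum of the measured phasors. We use $|\arg Z|\le\pi|Z-\rho_w|/\rho_w$, valid for any complex $Z\ne0$. We also use the Marcinkiewicz-Zygmund inequality $\langle|j^{-1}\sum_iZ_i|^6\rangle\le Cj^{-3}\langle|Z_1|^6\rangle$ for independent, identically distributed, centered $Z_i$. Together they give $\langle\zeta^6\rangle\le Cw^{-6}j^{-3}$.

If $j$ counts the survivors of $n$ photons, then $j^{-3}\le24/[(j+1)(j+2)(j+3)]$ for $j\ge1$, and the binomial average of the right side is at most $24/(\eta n)^3$. Hence

$$
\langle\zeta^6;\,j\ge1\rangle\le Cw^{-6}n^{-3}.\tag{A1}
$$

When $j=0$ we guess at random, at cost 2. With $w=l$, the total cost is at most $2\epsilon^n+C/l^2$. Mixing $n=\lfloor\bar n\rfloor$ and $\lfloor\bar n\rfloor+1$ proves Eq. (15). A Poisson distribution of $n$ gives its classical analogue.

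*Fine estimate.* Suppose first that $l\ge1/\delta$. Put $w=\lfloor\delta l\rfloor$ and $a=l-w$, and introduce two modes in disjoint OAM bands,

$$
|\pm\rangle=\sum_u\chi_u\,|\ell=\pm a+u\rangle .
$$

Write $|x,y\rangle$ for their Fock states. The probe is

$$
\sum_xf_x|x,n-x\rangle,\qquad f_x\propto\cos\frac{\pi(x-\lfloor n/2\rfloor)}{2X+2},\qquad|x-\lfloor n/2\rfloor|\le X=\lceil\sqrt{n/\delta}\,\rceil .\tag{A2}
$$

It satisfies $\sum_xf_xf_{x+1}=\cos[\pi/(2X+2)]$.

Each photon has a band label $\pm$ and an offset $u$. Given $j$ survivors, the output is a symmetric state of the band labels times $j$ copies of the rotated state $\chi$. We measure $j$, obtain $\varphi_c$ from the offsets, and apply the canonical measurement for the number of $+$ labels. The last step returns $\varphi_f=2a\varphi+\xi$ modulo $2\pi$.

Let $b(k|x)=\binom xk\epsilon^k\eta^{x-k}$. Summing over the losses in the two modes, as in Ref. [5], gives

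$$
\langle\cos\xi\rangle=\sum_xf_xf_{x+1}\gamma_x\gamma_{n-x-1},\qquad\gamma_x=\sum_k\sqrt{b(k|x)\,b(k|x+1)} .
$$

Here $\gamma_x=\langle\sqrt{1+Y}\rangle$, where $1+Y=(x+1-k)/[(x+1)\eta]$ and $k$ has distribution $b(k|x+1)$. The variable $Y$ has mean zero, variance $\epsilon/[\eta(x+1)]$, and $\langle|Y|^3\rangle=O(x^{-3/2})$.

Since $|\sqrt{1+Y}-1-Y/2+Y^2/8|\le|Y|^3$ for $Y\ge-1$, we get $\gamma_x=1-\epsilon/(8\eta x)+O(x^{-3/2})$. With $x=n/2+O(\sqrt n)$, this yields

$$
\langle|e^{i\xi}-1|^2\rangle\le\frac1n\Big[\frac\epsilon\eta+\frac{\pi^2\delta}4+o(1)\Big].\tag{A3}
$$

*Combination.* For $j\ge1$ we report

$$
\tilde\varphi=\varphi_c+\frac1{2a}\sin(\varphi_f-2a\varphi_c).\tag{A4}
$$

With $y=2a\zeta$, the error multiplied by $2a$ is

$$
y+\sin(\xi-y)=(y-\sin y)+2\sin(\xi/2)\cos(\xi/2-y).
$$

Its modulus is at most $|y|^3/6+|e^{i\xi}-1|$. Equation (A1) gives $\langle y^6;j\ge1\rangle\le Cn^{-3}$, because $a/w\le2/\delta$. Using the triangle inequality in mean square, Eq. (A3) and $a\ge(1-\delta)l$, we find that for large $n$ the events with $j\ge1$ cost at most

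$$
(1+C_\eta\delta)\frac{\epsilon}{4\eta l^2n}.\tag{A5}
$$

The event $j=0$ adds $2\epsilon^n$.

*Small OAM.* If $l<1/\delta$, use $n-\lceil\delta n\rceil$ photons in the state (A2) of the pure modes $\ell=\pm l$, with $a=l$. Send the other $\lceil\delta n\rceil$ photons in a second time bin, in the state $\chi$ with $w=1$, and obtain $\varphi_c$ from them.

Since $l$ is bounded, the sixth moment of $y$ is again $O(n^{-3})$. Losing all the coarse photons costs at most $4\epsilon^{\delta n}=o(1/(l^2n))$. Thus the whole cost obeys Eq. (A5), with a larger $C_\eta$.

Finally, mix $n=\lfloor\bar n\rfloor$ and $\lfloor\bar n\rfloor+1$ so that the mean is $\bar n$. The cost is at most $(1+C_\eta\delta)/Q+2q_0$ for large $\bar n$. These probes are insensitive to the path phases. Since $\delta$ is arbitrary, comparison with Eq. (13) proves Eq. (14).

## Appendix B: The probes with phase locking

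We keep the conventions of Appendix A.

*Two estimates.* Let $g$ be a nonnegative summable sequence with $g(0)>0$. Adding a weight $A$ at $J=0$ raises $\sqrt{g(0)}$ by at most $A/(2\sqrt{g(0)})$ and changes only two differences. Therefore

$$
\mathcal H(g+A\mathbf 1_{J=0})\le2\mathcal H(g)+\frac{A^2}{g(0)}.\tag{B1}
$$

Let $\nu_j$ be the $j$-fold convolution of $\nu_1(u)=\chi_u^2$. Convexity gives $\mathcal H(\nu_j)\le\mathcal H(\nu_1)$ for $j\ge1$. By symmetry, $\nu_{2h}(0)=\sum_J\nu_h(J)^2$. Chebyshev's inequality places at least $3/4$ of $\nu_h$ in $|J|\le2w\sqrt h$. With the Cauchy-Schwarz inequality, we obtain

$$
\mathcal H(\nu_j)\le\frac C{w^2},\qquad\nu_{2h}(0)\ge\frac c{w\sqrt h}.\tag{B2}
$$

*Coherent light.* Send a coherent state of mean photon number $\bar n$ in the mode $\chi$ with $w=l$. The output is pure. Its OAM distribution is $e^{-\eta\bar n}\mathbf 1_{J=0}+g$, where $g$ is the Poisson-weighted sum of the $\nu_j$ with $j\ge1$.

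For large $\bar n$, the even values $2\le j\le2\eta\bar n$ carry a probability bounded below, so $g(0)\ge c/(l\sqrt{\bar n})$. By Eqs. (B1) and (B2), the canonical measurement costs at most

$$
C\big(l^{-2}+l\sqrt{\bar n}\,e^{-2\eta\bar n}\big).
$$

Taking $l=\lceil e^{2\eta\bar n/3}\rceil$ gives $C\sqrt{\bar n}\,e^{-4\eta\bar n/3}$, as claimed after Eq. (20).

*Nonclassical probe.* For $l<1/\delta$, Eq. (16) follows from Appendix A, so assume $l\ge1/\delta$. Let $n=n_0$ be the largest even integer not exceeding $\bar n-1$, and define

$$
h_r=\Big\lfloor\frac{\eta n_r}{2\epsilon}\Big\rfloor,\qquad n_{r+1}=n_r+2h_r=\frac{n_r}\epsilon+O(1).
$$

Let $T$ be the least integer with $\epsilon^{-T}>2$. For large $n$, we have $2n\le n_T\le C_\eta n$. Assign weights $p_1=\dots=p_T=\delta/(Tn_T)$ and $p_0=1-\delta/n_T$. With register states $|r\rangle$, the probe is

$$
\sum_{r=0}^T\sqrt{p_r}\,|r\rangle\sum_{|x|\le X}f^{(r)}_x\Big|\frac{n_r}2+x,\frac{n_r}2-x\Big\rangle .\tag{B3}
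$$

Its mean photon number is at most $n+\delta\le\bar n$. The profile $f^{(0)}$ is that of Eq. (A2), recentered at zero. The others are

$$
f_x^{(r+1)}=\frac{\lambda_rf^{(r)}_x}{\sqrt{G_r(x)}},\qquad G_r(x)=\prod_\pm b\Big(\frac{n_r}2\pm x\,\Big|\,\frac{n_{r+1}}2\pm x\Big),\tag{B4}
$$

with $\lambda_r>0$ fixed by normalization.

The quantity $G_r(x)$ is the probability that exactly $h_r$ photons survive in each band. This number is within $O(\sqrt n)$ of the mean, so the de Moivre-Laplace local limit theorem gives $c/n\le G_r(x)\le C/n$. Since $\lambda_r^{-2}$ is an average of $1/G_r(x)$, also $c/n\le\lambda_r^2\le C/n$.

*Measurement.* For $r<T$, let $\mathcal S_r$ be spanned by $|r\rangle|{\rm vac}\rangle$ and by all states with register value $r+1$ and $h_r$ photons in each band. These subspaces are mutually orthogonal and invariant under rotation. We first project onto them and their common complement.

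The only loss records that reach $\mathcal S_r$ are $(n_r/2+x,\,n_r/2-x)$. By Eq. (B4), each such record leaves $f_x^{(r)}$ times the same vector,

$$
\sqrt{p_r\epsilon^{n_r}}\,|r\rangle|{\rm vac}\rangle+\sqrt{p_{r+1}}\,\lambda_r\,|r+1\rangle\,e^{i\varphi\hat J}|h_r,h_r\rangle .\tag{B5}
$$

The projected output is therefore pure. Its unnormalized OAM distribution is $p_r\epsilon^{n_r}\mathbf 1_{J=0}+p_{r+1}\lambda_r^2\nu_{2h_r}$, with $c/n^2\le p_{r+1}\lambda_r^2\le C/n^2$. We apply its canonical measurement. By Eqs. (B1) and (B2), the $T$ subspaces together cost at most

$$
\frac C{n^2l^2}+Cl\,n^{5/2}\epsilon^{2n}.\tag{B6}
$$

On the complement, we measure $r$ and apply the measurement of Appendix A. There are three contributions.

1. The component $r=0$ with $j\ge1$ is unaffected by the projection and costs at most Eq. (A5).
2. For $r\ge1$ and $j\ge1$, the projection acts only on the band labels, so Eq. (A1) still applies. The error in Eq. (A4) is at most $|\zeta|+1/(2a)$. These components have total weight at most $\delta/n$, so they cost at most $(\delta/n)[1/(2a^2)+C/(w^2n)]\le C_\eta\delta/Q$ for large $n$.
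3. The vacuum remains only for $r=T$, and costs at most $4\epsilon^{n_T}\le4\epsilon^{2n}$.

Adding these terms to Eq. (B6), the total cost for large $\bar n$ is at most

$$
\frac{1+C_\eta\delta}Q+Cl\,\bar n^{5/2}\epsilon^{2\bar n}.\tag{B7}
$$

If $l\le l_{\rm L}$, the second term is at most $C(\bar n\epsilon^{\bar n})^{4/3}$. If $l>l_{\rm L}$, we use only OAM values up to $\lfloor l_{\rm L}\rfloor$, and both terms are of that order. Rescaling $\delta$ proves Eq. (16).

For $\eta>1/2$ the register can be omitted. In that case $T=1$ and $2h_0>n$ for large $n$, so only the second component can leave $h_0$ photons in each band. Equation (B5) is unchanged, apart from an incoherent vacuum admixture of weight at most $\epsilon^{2n}$. Once $j\ge1$ is measured on the complement, the two components have lost different numbers of photons and add incoherently. The same measurement serves both, so Eq. (B7) still holds.
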